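\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{corollary}[subsection]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Qb}{\overline{\Q}}
\newcommand{\Qpb}{\overline{\Q}_p}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\ps}{\par\medskip}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\GL}{GL}

\title[Number fields with little ramification]{Number fields with little ramification and cyclic covers of the line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\section*{Introduction}

Given a finite set $S$ of primes, write $\Q_S\subset\Qb$ for the union of the number fields whose discriminant has all its prime factors in $S$, and put $G_S=\Gal(\Q_S/\Q)$. This definition imposes nothing at a prime $p\in S$, so one may ask whether every finite extension of $\Q_p$ lies in a completion of such a field. We fix throughout an embedding $\Qb\subset\Qpb$. The question, which is due to Greenberg, is then whether the restriction map
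\begin{equation}\label{deco}
\Gal(\Qpb/\Q_p)\longrightarrow G_S
\end{equation}
has trivial kernel.

Chenevier \cite{Ch} answered it when $S$ contains the primes that ramify in some imaginary quadratic field where $p$ splits. Chenevier and Clozel \cite[Th\'eor\`eme A]{CC} then settled every case except $S=\{p\}$. This note gives a short proof of their theorem (Theorem \ref{main}).
\ps
\noindent{\bf Theorem A:} {\it The map \eqref{deco} is injective for every $p\in S$ as soon as $S$ has at least two elements.}
\ps

The proof in \cite{CC} has three stages. The local Langlands correspondence turns an extension of $\Q_p$ into a supercuspidal representation. Arthur's twisted trace formula then produces a self-dual cuspidal representation of $\GL_{2n}$ whose component at $p$ is built from it. Finally, the work of Harris and Taylor \cite{HT} on Shimura varieties leads back to number fields. Existence theorems of the kind needed in the second stage can now be drawn from Arthur's classification and the Plancherel density theorem (see \cite[\S 3]{ADSW}), or from asymptotics of twisted traces \cite{TW}. These routes keep the trace formula and both of the other stages. We know of no earlier proof of Theorem A without automorphic forms.

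The proof below uses none of the three stages. The number fields come from torsion points on the Jacobians of explicit curves. Let $\Phi_m$ be the $m$-th cyclotomic polynomial, and consider the smooth projective curve over $\Q$ with function field defined by
\begin{equation}\label{curve}
y^{p^n}=f(t),\qquad f=\Phi_p^{a_1}\Phi_{p^2}^{a_2}\cdots\Phi_{p^r}^{a_r},
\end{equation}
where $n,r\geq 1$ and the $a_i\in\Z$ are not all divisible by $p$. We prove the following statement (Theorem \ref{thmB}), which is more precise than Theorem A.
\ps
\noindent{\bf Theorem B:} {\it Let $K\subset\Qpb$ be a finite extension of $\Q_p$. There is a curve \eqref{curve} whose Jacobian $J$ has the following properties for every prime $\ell\neq p$:
\begin{itemize}
\item[(P1)] $\Q(J[\ell^\infty])$ is unramified at all primes other than $p$ and $\ell$;
\item[(P2)] $\Q_p(J[\ell^\infty])$ contains $K$.
\end{itemize}}
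\ps

Here is the method, in the order of the sections. In Section 1, linear algebra over $\Q$ provides exponents $a_i$ for which a generator $x$ of $K$ is a critical point of $f$, with a ramification index $e$ that is not a power of $p$. Section 2 checks that (P1) holds whatever the exponents are, because the branch points stay distinct modulo every prime other than $p$. In Section 3, a change of variables shows that for large $n$ a piece of the curve, lying above a small $p$-adic disc around $x$, reduces to the curve $z-z^p=u^e$, which has positive genus. An automorphism of $\Qpb$ that moves $x$ carries this piece off itself. Property (P2) then comes from the following local fact, stated precisely as Theorem \ref{thmC} and proved in Section 4.
\ps
\noindent{\bf Theorem C:} {\it If $\sigma\in\Gal(\Qpb/\Q_p)$ carries a chart of positive genus of a curve over $\Q_p$ off itself, then $\sigma$ acts nontrivially on the $\ell$-power torsion of the Jacobian for every $\ell\neq p$.}
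\ps
\noindent Section 5 deduces Theorem A from Theorem B in a few lines.
\ps

The local ideas have clear antecedents, the closest being Lepage's work \cite{Le} on the resolution of nonsingularities, a subject begun by Tamagawa \cite{Ta}. The Artin--Schreier curves that appear near a critical point were found by Coleman and McCallum \cite{CM} for Fermat curves, and by Lepage \cite[\S 2.2]{Le} in general. Our Section 3 is a version of that computation. The dimension count in Section 1 is adapted from \cite[\S 2.3]{Le}, and choosing exponents so as to place the critical points of a product is a device of Belyi \cite{Be}. Mochizuki and Tsujimura \cite{MT} have extended the resolution of nonsingularities to all hyperbolic curves over $p$-adic fields, and sets of at least two primes containing $p$ already play a role there. Theorem C is a case of a principle familiar from the theory of stable reduction \cite{DM}, although our proof does not use that theory. The aim of finding suitable varieties with good reduction outside $S$ is stated in the introduction of \cite{Ch}.

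What we add is the link between this local geometry and the global problem. Lepage uses linear factors whose roots range over an infinite subset of one $p$-adic field, which gives no control at other primes. The polynomials $\Phi_{p^i}$ meet both needs. They are infinitely many and defined over $\Q$, as the dimension count requires, and their roots collide only at $p$.

No result of the papers cited so far is used in the proofs. Besides basic algebraic geometry and the lemmas of Hensel and Krasner, we rely on three classical facts.
\begin{itemize}
\item[(F1)] Over a perfect field of characteristic $p$, if $e\geq1$ is prime to $p$, the curve $z-z^p=u^e$ is geometrically irreducible, is totally ramified above $u=\infty$, and has genus $(p-1)(e-1)/2$ \cite[Prop.~3.7.8]{St}.
\item[(F2)] For a smooth proper curve with geometrically connected fibres of genus $g$ over a field or a discrete valuation ring, $\Pic^0$ is an abelian scheme. If $m$ is invertible on the base, its $m$-torsion is finite \'etale of degree $m^{2g}$ (\cite[\S\S 7.3, 9.4]{BLR}, \cite[\S 6]{Mu}).
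\item[(F3)] If $J$ is an abelian variety of dimension $g$ over a finite extension $L$ of $\Q_p$, with ring of integers $\OO_L$, then $J(L)$ has a subgroup of finite index isomorphic to $\OO_L^g$ \cite{Ma}.
\end{itemize}

\section{Existence of functions with a prescribed critical point}

\subsection{Statement of the result}
We count $1$ among the powers of $p$.

\begin{prop}\label{critical}
Let $x_0\in\Qb$. There exist $x\in x_0+\Z$ and a function $f$ as in \eqref{curve} such that:
\begin{itemize}
\item[(i)] $x$ is neither a zero nor a pole of $f$;
\item[(ii)] the order of vanishing $e$ of $f-f(x)$ at $x$ is not a power of $p$.
\end{itemize}
\end{prop}

\subsection{Proof of Proposition \ref{critical}}
Let $d=[\Q(x_0):\Q]$, and choose $r=p^m$ so large that $r>d(m+1)$. The functions
$$g_i=\Phi_{p^i}'/\Phi_{p^i}\in\Q(t),\qquad 1\leq i\leq r,$$
have nonempty and pairwise disjoint sets of poles, so they are linearly independent over $\Qb$. Their Wronskian $W=\det\big(g_i^{(j-1)}\big)_{1\leq i,j\leq r}$ is therefore a nonzero rational function. Choose $x\in x_0+\Z$ which is neither a root of one of these $\Phi_{p^i}$ nor a zero of $W$.

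Let $V$ be the $\Q$-span of the $g_i$, and let $V_j\subset V$ consist of the functions vanishing to order at least $j$ at $x$. Then $V_0=V$ has dimension $r$, and $V_r=0$ because $W(x)\neq0$. The map $g\mapsto g^{(j-1)}(x)$ embeds $V_{j-1}/V_j$ in $\Q(x)$. Hence
$$\sum_{j=1}^r\dim_\Q V_{j-1}/V_j=r,\qquad \dim_\Q V_{j-1}/V_j\leq d.$$
The indices $j=1,p,\dots,p^m$ contribute at most $d(m+1)<r$ to this sum. So $V_{e-1}\neq V_e$ for some $e$ which is not a power of $p$.

Take $g=\sum a_ig_i$ in $V_{e-1}\smallsetminus V_e$, scaled so that the $a_i$ are integers with greatest common divisor $1$, and put $f=\prod\Phi_{p^i}^{a_i}$. Property (i) holds by the choice of $x$. The derivative $f'=fg$ has order exactly $e-1$ at $x$, which gives (ii).\qed

\section{The curves $y^{p^n}=f(t)$: reduction away from $p$}

\subsection{Notation}
Let $f$ and $n$ be as in \eqref{curve}, and put $N=p^n$. The order of $f$ at some root of unity is prime to $p$, so $y^N-f$ is irreducible over $\Qb(t)$. The curve $C$ defined by \eqref{curve} is thus geometrically connected. We denote its Jacobian by $J$.

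\begin{prop}\label{good}
For every prime $\ell$, the field $\Q(J[\ell^\infty])$ is unramified at each prime $q\notin\{p,\ell\}$.
\end{prop}

\begin{proof}
Let $F=\Q_q(\mu_N,\mu_{p^r})$, an unramified extension of $\Q_q$, and let $R$ be its ring of integers. Let $\mathcal C$ be the normalization of $\PP^1_R$ in $F(C)$. It is finite over $\PP^1_R$ and has generic fibre $C_F$. It is enough to prove that $\mathcal C$ is smooth over $R$. Indeed, its special fibre is then geometrically connected by Zariski's connectedness theorem, and (F2) shows that inertia acts trivially on $J[\ell^\infty]$.

As $q\neq p$, the points of $B=\mu_{p^r}\cup\{\infty\}$ define pairwise disjoint sections of $\PP^1_R$. For $\zeta\in B$, let $X_\zeta\subset\PP^1_R$ be the complement of the sections other than $\zeta$. These open sets cover $\PP^1_R$. Put $s=t-\zeta$ if $\zeta\neq\infty$, and $s=1/(t-1)$ if $\zeta=\infty$. Then $X_\zeta$ is open in $\Spec R[s]$, and $f=\varepsilon s^b$ with $b\in\Z$ and $\varepsilon$ a unit on $X_\zeta$.

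Let $X'\to X_\zeta$ be the finite \'etale cover $w^N=\varepsilon$. Over $X'$, the equation of the curve reads $(y/w)^N=s^b$. Normalization commutes with \'etale base change, so $\mathcal C\times_{\PP^1_R}X'$ is \'etale over the normalization of $\Spec R[s]$ in the algebra $F(s)[Y]/(Y^N-s^b)$. Since $\mu_N\subset F$, this algebra is a product of copies of $F(s^{1/N'})$, where $N'=N/\gcd(N,b)$. The latter normalization is therefore a disjoint union of affine lines $\Spec R[s^{1/N'}]$. Hence $\mathcal C$ is smooth over $R$.
\end{proof}

\section{The curves $y^{p^n}=f(t)$: reduction at $p$}

This section establishes Theorem B. It takes for granted Theorem C, whose proof in Section 4 is independent of it.

\subsection{Statement of the theorem}
The properties (P1) and (P2) are those of the introduction.

\begin{theorem}\label{thmB}
For every finite extension $K\subset\Qpb$ of $\Q_p$, there is a curve \eqref{curve} whose Jacobian satisfies {\rm (P1)} and {\rm (P2)} for all primes $\ell\neq p$.
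\end{theorem}

We need one definition. Let $C$ be any smooth, projective, geometrically connected curve over $\Q_p$. Let $L\subset\Qpb$ be a finite Galois extension of $\Q_p$, with residue field $k$. A {\it chart} of $C$ over $L$ is a smooth affine $\OO_L$-scheme $U$, together with an open immersion $U_L\subset C_L$, whose special fibre has the form
$$Z=\overline Z\smallsetminus\{\infty\}.$$
Here $\overline Z$ is a smooth, projective, geometrically connected curve over $k$, and $\infty\in\overline Z(k)$. The {\it genus} of the chart is that of $\overline Z$. Its {\it domain} is the set $U(\overline\Z_p)\subset C(\Qpb)$, where $\overline\Z_p$ is the ring of integers of $\Qpb$. Enlarging $L$ changes neither the genus nor the domain.

\begin{theorem}\label{thmC}
Let $\Omega\subset C(\Qpb)$ be the domain of a chart of positive genus, and let $\sigma\in\Gal(\Qpb/\Q_p)$ satisfy $\sigma(\Omega)\cap\Omega=\emptyset$. Then, for every prime $\ell\neq p$, $\sigma$ acts nontrivially on $J[\ell^\infty]$, where $J$ is the Jacobian of $C$.
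\end{theorem}

\subsection{A binomial congruence}
Let $|\cdot|$ be the absolute value of $\Qpb$, and $v$ the valuation with $v(p)=1$. Fix $\pi\in\Qpb$ such that $\pi^{p-1}=-p$.

\begin{lemma}\label{binomial}
For $N=p^n$ with $n\geq1$, the polynomial
$$A(z)=\frac{(1+\pi z)^N-1}{N\pi}$$
has coefficients in $\overline\Z_p$ and reduces to $z-z^p$.
\end{lemma}

\begin{proof}
For $1\leq j\leq N$, the coefficient of $z^j$ is $\binom{N-1}{j-1}\pi^{j-1}/j$. If $m=v(j)$, then
$$v(\pi^{j-1})=\frac{j-1}{p-1}\geq\frac{p^m-1}{p-1}\geq m,$$
and at least one inequality is strict unless $j=1$ or $j=p$. The coefficient of $z$ is $1$. That of $z^p$ is $-\binom{N-1}{p-1}\equiv-(-1)^{p-1}\equiv-1\pmod p$.
\end{proof}

\subsection{A chart near the critical point}
We now apply the congruence to the function found in Section 1.

\begin{prop}\label{chart}
Let $f$ and $x$ be as in Proposition \ref{critical}, and let $\epsilon>0$. For all large $n$, the curve \eqref{curve}, viewed over $\Q_p$, has a chart of positive genus on whose domain $|t-x|<\epsilon$.
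\end{prop}

\begin{proof}
Write
$$f(x+s)=f(x)\Big(1+c\,s^e\,\frac{P(s)}{Q(s)}\Big),$$
with $c\in\Q(x)^\times$, $P,Q\in\Q(x)[s]$ and $P(0)=Q(0)=1$. Put $N=p^n$, and choose $\lambda,\eta\in\Qpb$ such that
$$c\lambda^e=N\pi,\qquad \eta^N=f(x).$$
Since $c$, $e$, $P$ and $Q$ do not depend on $n$, we have $|\lambda|\to0$ as $n\to\infty$. Take $n$ so large that $|\lambda|<\epsilon$ and that the polynomials $P(\lambda u)$ and $Q(\lambda u)$ have integral coefficients and reduce to $1$. Let $L$ be a finite Galois extension of $\Q_p$ containing $x$, $\pi$, $\lambda$ and $\eta$.

The substitution
$$t=x+\lambda u,\qquad y=\eta(1+\pi z)$$
gives the identity
\begin{equation}\label{subst}
y^N-f(t)=\frac{N\pi f(x)}{Q(\lambda u)}\,H(u,z),\qquad H=Q(\lambda u)A(z)-u^eP(\lambda u).
\end{equation}
By Lemma \ref{binomial}, $H$ lies in $\OO_L[u,z]$ and reduces to $z-z^p-u^e$. In particular, its derivative $\Delta=\partial H/\partial z=Q(\lambda u)(1+\pi z)^{N-1}$ reduces to $1$. Put
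$$U=\Spec\,\OO_L[u,z,1/\Delta]/(H).$$

The scheme $U$ is \'etale over $\Spec\OO_L[u]$, hence smooth over $\OO_L$. By \eqref{subst}, its fibre above the generic point $\Spec L(u)$ is $\Spec L(C)$. So $U_L$ is a smooth integral affine curve with function field $L(C)$, that is, an open subscheme of $C_L$.

The special fibre of $U$ is the affine plane curve $Z\colon z-z^p=u^e$. Write $e=p^me'$ with $e'$ prime to $p$. Then $e'>1$, because $e$ is not a power of $p$. The change of variable $z'=z+\sum_{0\leq i<m}u^{p^ie'}$ turns the equation of $Z$ into $z'-z'^{\,p}=u^{e'}$. By (F1), $Z$ is the complement of one rational point in a smooth, projective, geometrically connected curve of genus $(p-1)(e'-1)/2>0$.

Thus $U$ is a chart of positive genus. On its domain $|u|\leq1$, and so $|t-x|\leq|\lambda|<\epsilon$.
\end{proof}

\subsection{Proof of Theorem \ref{thmB}}
By Krasner's lemma, $K=\Q_p(x_0)$ for some $x_0\in\Qb$. Let $x\in x_0+\Z$ and $f$ be given by Proposition \ref{critical}, so that $K=\Q_p(x)$. Choose $\epsilon>0$ smaller than the distance from $x$ to each of its other conjugates over $\Q_p$. Fix $n$ and a chart as in Proposition \ref{chart}, and let $\Omega$ be its domain. Property (P1) is Proposition \ref{good}.

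Let $\sigma\in\Gal(\Qpb/\Q_p)$ be such that $\sigma x\neq x$. The function $t$ is defined over $\Q$ and $\sigma$ is an isometry, so $|t-\sigma x|<\epsilon$ on $\sigma(\Omega)$. As $|t-x|<\epsilon$ on $\Omega$ and $|\sigma x-x|>\epsilon$, the sets $\Omega$ and $\sigma(\Omega)$ are disjoint. By Theorem \ref{thmC}, $\sigma$ acts nontrivially on $J[\ell^\infty]$. In other words, every $\sigma$ fixing $J[\ell^\infty]$ pointwise fixes $x$. By Galois theory, this is (P2).\qed

\section{Non-triviality of a Galois action on torsion points}

We prove Theorem \ref{thmC}, keeping the notation $C$, $J$, $L$, $k$, $U$, $Z$, $\overline Z$ of the definition of a chart. The idea is to reduce divisors of $C$ to $Z$, discarding the points outside $\Omega$.

\subsection{Reduction of divisor classes}
Since $\infty$ is a rational point,
\begin{equation}\label{picZ}
\Pic(Z)=\Pic(\overline Z)/\Z[\infty]\simeq\Pic^0(\overline Z).
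\end{equation}
This is the group of $k$-points of the Jacobian of $\overline Z$, so it is finite. For $M\in U(\OO_L)$, let $\overline M\in Z(k)$ denote the reduction of $M$.

\begin{lemma}\label{reduction}
There is a homomorphism $\rho\colon\Pic(C_L)\to\Pic(Z)$ such that, for $M\in C(L)$,
$$\rho([M])=[\overline M]\ \text{ if } M\in U(\OO_L),\qquad \rho([M])=0\ \text{ otherwise.}$$
\end{lemma}

\begin{proof}
The scheme $U$ is regular and integral, and $Z$ is a prime divisor on it. The restriction $\Pic(U)\to\Pic(U_L)$ is therefore onto, with kernel generated by the class of $Z$ \cite[II.6.5, II.6.16]{Ha}. That class is zero, since $Z$ is the divisor of a uniformizer of $L$. Define $\rho$ as the composite
$$\Pic(C_L)\longrightarrow\Pic(U_L)\simeq\Pic(U)\longrightarrow\Pic(Z).$$
If $M\notin U(L)$, the first arrow kills $[M]$. If $M\in U(L)$, then $\rho([M])$ is the class of the intersection of $Z$ with the closure of $M$ in $U$. This closure is the spectrum of the image of the evaluation map $\Gamma(U,\OO_U)\to L$. The image is an $\OO_L$-subalgebra of $L$, hence is $\OO_L$ or $L$. In the first case $M\in U(\OO_L)$, and the intersection is the reduced point $\overline M$. In the second case $M\notin U(\OO_L)$, and the intersection is empty.
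\end{proof}

\begin{lemma}\label{divisible}
Let $\ell\neq p$, and let $T\subset J(L)$ be the subgroup of points of $\ell$-power order. Then $J(L)=T+\ell J(L)$.
\end{lemma}

\begin{proof}
By (F3), $J(L)$ has an $\ell$-divisible subgroup $\Lambda$ of finite index. Write this index as $\ell^ah$ with $h$ prime to $\ell$. For $D\in J(L)$, we have $\ell^ahD=\ell^{a+1}D'$ for some $D'\in\Lambda$, so $hD-\ell D'\in T$. The group $J(L)/(T+\ell J(L))$ is thus killed by both $h$ and $\ell$.
\end{proof}

\subsection{Proof of Theorem \ref{thmC}}
As $\overline Z$ has positive genus and $\ell\neq p$, its Jacobian has a point of order $\ell$ over $\overline k$, by (F2). Represent it by a divisor $\sum n_i\overline M_i$ of degree $0$. After subtracting the divisor of a function, we may assume that no $\overline M_i$ equals $\infty$. After enlarging $L$, we may assume that all the $\overline M_i$ lie in $Z(k)$. By \eqref{picZ}, the class $\delta$ of this divisor in $\Pic(Z)$ has order $\ell$.

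Since $U$ is smooth, Hensel's lemma lifts each $\overline M_i$ to a point $M_i\in U(\OO_L)$. In particular $C(L)\neq\emptyset$, so $J(L)=\Pic^0(C_L)$, compatibly with the action of $\sigma$. Consider the homomorphism
$$\varphi\colon J(L)\longrightarrow\Pic(Z),\qquad \varphi(D)=\rho(D-\sigma D).$$
The points $M_i$ lie in $\Omega$, so the points $\sigma M_i$ do not. Lemma \ref{reduction} then gives
$$\varphi\Big(\sum n_i[M_i]\Big)=\delta .$$

Suppose that $\sigma$ acts trivially on $J[\ell^\infty]$. Then $\varphi(T)=0$. By Lemma \ref{divisible}, multiplication by $\ell$ is surjective on the finite group $\varphi(J(L))$, and so it is injective. This is impossible, because that group contains the element $\delta$ of order $\ell$.\qed

\section{Application to the decomposition groups of $G_S$}

\begin{theorem}\label{main}
Let $S$ be a finite set of at least two primes, and let $p\in S$. For every embedding $\Q_S\to\Qpb$, the induced map $\Gal(\Qpb/\Q_p)\to G_S$ is injective.
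\end{theorem}

\begin{proof}
The embedding extends to $\Qb$, so we may take it to be the one fixed in the introduction. Choose $\ell\in S\smallsetminus\{p\}$. Let $K\subset\Qpb$ be any finite extension of $\Q_p$, and let $J$ be given by Theorem \ref{thmB}. By (P1), $\Q(J[\ell^\infty])\subset\Q_S$. By (P2), it follows that $K\subset\Q_p\cdot\Q_S$. Hence $\Q_p\cdot\Q_S=\Qpb$, and an element of $\Gal(\Qpb/\Q_p)$ which is trivial on $\Q_S$ is the identity.
\end{proof}

As in \cite{CC}, one obtains the following consequence for degrees.

\begin{corollary}
If $|S|\geq2$, every positive integer divides the degree of some number field contained in $\Q_S$.
\end{corollary}

\begin{proof}
An extension of $\Q_p$ of degree $m$ lies in $\Q_p\cdot E$ for some finite Galois extension $E\subset\Q_S$ of $\Q$, and $[\Q_p\cdot E:\Q_p]$ divides $[E:\Q]$.
\end{proof}

\begin{remark}
\begin{itemize}
\item[(i)] The curve attached to $K$ does not depend on $\ell$, and no step treats $p=2$ or $\ell=2$ separately. The field $K$ is reached directly, including its unramified part, which in \cite{Ch,CC} needs a separate argument.
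\item[(ii)] The automorphic results of \cite{CC} are of independent interest, and they are bypassed here, not reproved. Nor do we treat the variant over totally real fields mentioned in \cite[Remarque 5.3]{CC}, where $S$ may omit some places above $p$.
\item[(iii)] The method says nothing about $S=\{p\}$. The condition $\ell\neq p$ is needed both for Lemma \ref{divisible} and for the existence of $\delta$.
\end{itemize}
\end{remark}

\end{document}
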